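# Procesi bundles by hyperkähler rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Losev proved that a quiver resolution of $\mathbb C^{2n}/(\mathfrak S_n\ltimes\Gamma_1^n)$, $n\ge2$, carries exactly $2|W|$ normalized Procesi bundles. We give a short proof in characteristic zero. It uses no quantization and does not assume that any Procesi bundle exists. The key step is a trace identity, which shows that one real-linear map turns stable modules over $\mathbb C[V]\#\Gamma$ into simple modules over a symplectic reflection algebra.

## 1. Introduction

Let $\Gamma_1\subset \mathrm{SU}(2)$ be a finite group and $W$ the Weyl group of its Dynkin diagram ($W=1$ if $\Gamma_1=1$). Put
$$\Gamma=\Gamma_n=\mathfrak S_n\ltimes\Gamma_1^n,\quad V=(\mathbb C^2)^n,\quad Y=V/\Gamma,\quad Z=\mathbb C[V]^\Gamma,\quad A=\mathbb C[V]\#\Gamma .$$
A *resolution* will mean a projective crepant (equivalently, symplectic) resolution $X\to Y$ that is equivariant for the dilation action of $\mathbb C^\times$. The quiver varieties $X^\theta$ obtained by Hamiltonian reduction are examples.

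A *Procesi bundle* on $X$ is a $\mathbb C^\times$-equivariant vector bundle $\mathcal P$ with an isomorphism of graded $Z$-algebras $\operatorname{End}\mathcal P\cong A$, such that $\operatorname{Ext}^{>0}(\mathcal P,\mathcal P)=0$. It is *normalized* if $\mathcal P^\Gamma\cong\mathcal O_X$ equivariantly. Two Procesi bundles are *equivalent* if some equivariant isomorphism between them induces an inner automorphism of $A$. After composing with a unit of $\mathbb C\Gamma$, such an isomorphism is $A$-linear.

**Theorem A.** *Up to equivalence, every resolution of $Y$ carries exactly $2|W|$ normalized Procesi bundles if $n\ge2$, and exactly $|W|$ if $n=1$. Each of them is the universal bundle on a moduli space of stable $A$-modules.*

**Theorem B.** *On $X^\theta$ there is a normalized Procesi bundle $\mathcal P$ such that $\mathcal P^{\Gamma_{n-1}}$ is the tautological bundle.*

The count on $X^\theta$ and Theorem B are Theorems 1.1 and 1.2 of Losev [L1], where $n\geq2$ is understood in the count.

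### Previous proofs

Procesi bundles were constructed by Kapranov–Vasserot [KV] for $n=1$ and by Haiman [H] for $\Gamma_1=1$. Ginzburg [Gi] and Losev [L4] gave other constructions for $\Gamma_1=1$. Haiman's theorem also covers the Hilbert scheme of the minimal resolution of $\mathbb C^2/\Gamma_1$; see [GS]. For arbitrary resolutions, existence is due to Bezrukavnikov–Kaledin [BK], by quantization in characteristic $p$.

The only proof of the classification that I know is Losev's [L1, L3]. Its upper bound quantizes the bundles and uses a classification of isomorphisms between spherical symplectic reflection algebras and quantum Hamiltonian reductions [L2]. Its lower bound constructs $2|W|$ Azumaya algebras in characteristic $p$, splits them, distinguishes the resulting bundles in K-theory, and lifts them to characteristic zero.

### What is new

None of those tools or existence theorems is used here. There are two steps.

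1. **Existence (§§3–4).** The map $x\mapsto(x+x^\dagger)/\sqrt2$ identifies a moduli space of stable $A$-modules with a generic Calogero–Moser space, which is smooth. So the moduli space is a resolution, and its universal bundle is a Procesi bundle.
2. **Counting (§§5–6).** Restriction to Kleinian slices assigns a Weyl chamber to each Procesi bundle. A comparison of lattices over a discrete valuation ring shows that this assignment is a bijection.

For $n=1$ the rotation is Kronheimer's [Kr]. It is known that quiver resolutions and Calogero–Moser spaces are related by rotation [EG, Go]. The new point is that the $|\Gamma|$-dimensional *modules* rotate too, although their equations are overdetermined. Lemma 1 is a matrix analogue of the Chern–Weil argument for hyperholomorphic bundles [Ve]. Lemma 4 is in the style of [GV], and Lemma 5 is in the style of [La, Lg].

## 2. Notation and quoted facts

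Identify $V$ with $V^*$ by the symplectic form $\omega$. Let $p_a,q_a$ be the standard unitary basis of the $a$-th summand $\mathbb C^2$, with $\omega(p_a,q_a)=1$. The antilinear map $j$ given by $jq_a=p_a$, $jp_a=-q_a$ commutes with $\Gamma$, and $\omega(ju,u)=\|u\|^2$.

Let $\mathcal S=\{s\in\Gamma:\operatorname{codim}V^s=2\}$ be the set of reflections. Let $\mathrm{pr}_s$ be the orthogonal projection with kernel $V^s$, and put $\omega_s=\mathrm{pr}_s^*\omega$. Let $\mathfrak c$ be the space of class functions on $\mathcal S$. For $c\in\mathfrak c$ and a $\Gamma$-module $E$, put
$$\kappa=\sum_{s}c(s)\,\omega_s\otimes s,\qquad z=\sum_s c(s)s,\qquad \tau_c(E)=\operatorname{tr}_E z .$$
Call $c$ *rational* if $\tau_c$ takes rational values. The set $\mathcal S$ is stable under powers prime to $|\Gamma|$, so the rational $c$ form a $\mathbb Q$-structure $\mathfrak c_{\mathbb Q}$ on $\mathfrak c$. Its real span is $\mathfrak c_{\mathbb R}=\{c: c(s^{-1})=\overline{c(s)}\}$.

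Let $R$ be the unitary regular representation of $\Gamma$, so that $\tau_c(R)=0$. Let $e\in\mathbb C\Gamma$ be the averaging idempotent. Put
$$\mathbb M=\operatorname{Hom}_\Gamma(V,\operatorname{End}R),\qquad G=\operatorname{Aut}_\Gamma(R)/\mathbb C^\times .$$
We identify $G$ with the subgroup of $\operatorname{Aut}_\Gamma(R)$ acting trivially on the line $R^\Gamma$. Let $U\subset G$ be the unitary subgroup, and let $\mathfrak u\subset\mathfrak g$ be the Lie algebras.

A point $x\in\mathbb M$ makes $R$ a module over $TV\#\Gamma$. We view $x$ as a matrix-valued 1-form, that is, as an element of the algebra $\bigwedge V^*\otimes\operatorname{End}R$. Then $x^2(u,v)=[x(u),x(v)]$. Consider the reduced varieties
$$N_0=\{x:x^2=0\},\qquad N_1=\{x:x^2=\kappa\}.$$
They parametrize module structures on $R$ over $A$ and over the symplectic reflection algebra $\mathsf H=TV\#\Gamma/([u,v]-\kappa(u,v))$, respectively.

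For a 2-form $F$ put $\lambda F=\sum_aF(p_a,q_a)$. Then $\lambda\omega_s=\frac12\operatorname{tr}\mathrm{pr}_s=1$, so $\lambda\kappa=z$. The moment map for $U$ is
$$\mu(x)=\tfrac12\sum_a\big([x(p_a),x(p_a)^*]+[x(q_a),x(q_a)^*]\big).$$
For a vector bundle $\mathcal P$ with a fibrewise $\Gamma$-action and for rational $c$, put
$$\mathcal P_\rho=\operatorname{Hom}_\Gamma(\rho,\mathcal P),\qquad \ell_c(\mathcal P)=\sum_{\rho\in\operatorname{Irr}\Gamma}\tau_c(\rho)\,c_1(\mathcal P_\rho)\in\operatorname{Pic}\otimes\mathbb Q .$$

Besides textbook algebraic geometry and McKay's correspondence [M], we use four standard facts. Only (F1) and (F4) are specific to our algebras, and both are reproved in the appendix.

**(F1)** [EG, Thm. 1.7, Cor. 1.14]. For $c$ outside a proper Zariski closed subset of $\mathfrak c$, the variety $N_1$ is nonempty, smooth and connected, and its points are simple modules. Call such $c$ *generic*.

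**(F2)** [Ki], applied to the McKay quiver of $(\Gamma,V)$. Let $c$ be rational and $t\in\{0,1\}$. A module on which $t\tau_c$ vanishes is *stable* (resp. *semistable*) if $t\tau_c>0$ (resp. $\ge0$) on its nonzero proper submodules. For $t=0$, stable means simple.

- This is GIT stability. For $t=1$ the polarization is $\ell_c$ of the tautological bundle.
- A $G$-orbit in $\mathbb M$ meets $\mu^{-1}(tz)$ if and only if it is polystable, that is, a direct sum of stable modules. It then meets $\mu^{-1}(tz)$ in a single $U$-orbit.
- A point of $\mu^{-1}(tz)$ is stable if and only if its stabilizer in $U$ is trivial.

Hence the stable points of $\mu^{-1}(tz)$ form a real submanifold $\Sigma_t\subset\mathbb M$, with normal space $i\mathfrak u\cdot x$ at $x$. By polar decomposition in $G$, the map
$$\mathfrak u\times\Sigma_t\longrightarrow\{\text{stable points of }\mathbb M\},\qquad(\xi,x)\mapsto \exp(i\xi)\cdot x\tag{1}$$
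is a bijective local diffeomorphism, hence a diffeomorphism.

**(F3)** [Ka, Lemma 2.11]. Every resolution is semismall: $\dim X\times_YX=2n$.

**(F4)** [BKR], [VdB, Thm. 6.3.1]. Suppose that all $\tau_c$-semistable points of $N_0$ are stable, and that their quotient by $G$ is a resolution of $Y$ via the action of $Z$. Then its tautological bundle $\mathcal P$ satisfies $A\xrightarrow{\sim}R\operatorname{Hom}(\mathcal P,\mathcal P)$.

## 3. The rotation

Fix $c\in\mathfrak c_{\mathbb R}$. For matrix-valued 1-forms and 2-forms, define
$$x^\dagger(u)=x(ju)^*,\qquad F^\dagger(u,v)=F(ju,jv)^* .$$
On $\mathbb M$, the map $\dagger$ is an antilinear isometry with square $-1$. Moreover $(xy)^\dagger=-y^\dagger x^\dagger$ and $\kappa^\dagger=\kappa$. It follows directly that the 2-form
$$m(x)=\tfrac12(xx^\dagger+x^\dagger x)$$
satisfies $m(x)^\dagger=m(x)$ and $\lambda m(x)=\mu(x)$.

**Lemma 1.** *Let $y\in\mathbb M$, $t\in\mathbb R$ and $F=y^2-t\kappa$. If $F^\dagger=F$ and $\lambda F=0$, then $F=0$.*

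*Proof.* First, $\operatorname{tr}F^2=0$ in $\bigwedge^4V^*$, because each of its three terms vanishes.

- We have $\operatorname{tr}y^4=-\operatorname{tr}y^4$, by moving one odd factor around the trace.
- If $u\in V^s$, then $y(u)$ commutes with $s$, so $\operatorname{tr}([y(u),y(v)]s)=0$. Thus the 2-form $\operatorname{tr}(y^2s)$, like $\omega_s$, is pulled back from the plane $V/V^s$. Hence $\operatorname{tr}(y^2\kappa)=\sum_s c(s)\operatorname{tr}(y^2s)\wedge\omega_s=0$.
- Since $R$ is regular, $\operatorname{tr}\kappa^2=|\Gamma|\sum_s c(s)c(s^{-1})\,\omega_s\wedge\omega_s=0$.

Now evaluate $\frac12\operatorname{tr}F^2$ on $(p_a,q_a,p_b,q_b)$ and sum over all $a,b$:
$$0=\operatorname{tr}\big((\lambda F)^2\big)-\sum_{a,b}\operatorname{tr}\big(F(p_a,p_b)F(q_a,q_b)-F(p_a,q_b)F(q_a,p_b)\big).$$
The condition $F^\dagger=F$ gives $F(q_a,q_b)=F(p_a,p_b)^*$ and $F(q_a,p_b)=-F(p_a,q_b)^*$. Therefore
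$$\sum_{a,b}\big(\|F(p_a,p_b)\|^2+\|F(p_a,q_b)\|^2\big)=\operatorname{tr}\big((\lambda F)^2\big)=0 .\qquad\square$$

For $r,t\in\mathbb R$ put
$$L(r,t)=\{x\in\mathbb M: x^2=r\kappa,\ \mu(x)=tz\},\qquad Tx=\frac{x+x^\dagger}{\sqrt2}.$$
The map $T$ is a real-linear $U$-equivariant isometry of $\mathbb M$. It satisfies $T^2=\dagger$, $T^8=1$ and $iT^{-1}=Ti$.

**Proposition 2.** *The map $T$ sends $L(r,t)$ bijectively onto $L(t,-r)$. Moreover $m(x)=t\kappa$ for all $x\in L(r,t)$.*

*Proof.* Let $x\in L(r,t)$ and $y=Tx$. Since $(x^\dagger)^2=-(x^2)^\dagger=-r\kappa$, we have $y^2=m(x)$. So $F=y^2-t\kappa$ satisfies $F^\dagger=F$ and $\lambda F=\mu(x)-tz=0$. Lemma 1 gives $y^2=m(x)=t\kappa$.

Next, $y^\dagger=(x^\dagger-x)/\sqrt2$, so $m(y)=\frac12\big((x^\dagger)^2-x^2\big)=-r\kappa$ and $\mu(y)=-rz$. Thus $TL(r,t)\subset L(t,-r)$ for all $r,t$. Equality follows from $T^8=1$. $\square$

## 4. Existence

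Let $c$ be rational and generic, and let $N\subset N_0$ be the $\tau_c$-semistable locus.

**Proposition 3.** *All points of $N$ are stable, and $M_c=N/G$ is a resolution of $Y$. The bundle $\mathcal P^c=N\times_GR$ is a normalized Procesi bundle, and $\ell_c(\mathcal P^c)$ is ample.*

*Proof.* **Stability.** By (F1), $U$ acts freely on $L(1,0)\subset N_1$. By Proposition 2, it acts freely on $L(0,1)$. So every polystable point of $N$ is stable, by (F2). A strictly semistable point would degenerate to a polystable point that is not stable. Hence every point of $N$ is stable.

**Smoothness.** The manifold $N_1$ is $G$-invariant, hence transverse to $\Sigma_0$. So $L(1,0)=N_1\cap\Sigma_0$ is a real submanifold of $\mathbb M$, and it is connected by (1). The same then holds for $L(0,1)=T^{-1}L(1,0)$, and, by (1) again, for $N\cong\mathfrak u\times L(0,1)$.

The tangent spaces of $N$ are complex at the regular points of the variety $N$. These points are dense, so all tangent spaces are complex. Thus $N$ is a complex submanifold, that is, a smooth variety. The group $G$ acts freely on stable points, so $N\to M_c$ is a principal bundle, and $M_c$ is smooth and connected.

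**The symplectic form.** For $x\in L(0,1)$, let $H_x$ be the real orthogonal complement of $\mathfrak u\cdot x$ in the tangent space of $L(0,1)$. By (1), it is also the orthogonal complement of $\mathfrak g\cdot x$ in the tangent space of $N$. So it is a complex subspace, identified with the tangent space of $M_c$.

The same reasoning on $N_1$ shows that $TH_x$ is a complex subspace. Hence $H_x$ is preserved by $iT^{-1}iT=-T^2$, and therefore by $\dagger$.

Consider the constant $G$-invariant holomorphic 2-form $\Omega(y,y')=\operatorname{tr}\lambda(yy')$ on $\mathbb M$. For $\xi\in\mathfrak g$ and $y$ tangent to $N$ at $x$,
$$\Omega([\xi,x],y)=\operatorname{tr}\big(\xi\,\lambda(xy+yx)\big)=0 .$$
So $\Omega$ descends to $M_c$. It is nondegenerate there, because $H_x^\dagger=H_x$ and $\Omega(y,y^\dagger)=\|y\|^2$.

**The map to $Y$.** Let $N'\subset N_0$ be the closed cone on which $Z$ acts by scalars. It contains $N$, since stable modules have only scalar endomorphisms. We obtain morphisms $M_c\to N'/\!/G\to Y$, of which the first is projective.

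The only semisimple module in $N'$ over $0\in Y$ is $x=0$. So the second morphism is finite, by the graded Nakayama lemma.

Over a free orbit, the fibre of $A$ is a matrix algebra whose simple module is $R$. So $M_c$ has exactly one point over each free orbit. Thus $M_c\to Y$ is projective and birational. It is crepant because the canonical bundle of $M_c$ is trivial.

**The bundle.** Scaling $x$ makes $M_c$ and $\mathcal P^c$ equivariant, with a graded $A$-action and $(\mathcal P^c)^\Gamma=\mathcal O$. So $\mathcal P^c$ is a normalized Procesi bundle by (F4). Ampleness is part of (F2). $\square$

## 5. The chamber of a Procesi bundle

### Root lattices

Let $K$ range over the following subgroups of $\Gamma$: the group $\langle(12)\rangle$ if $n\geq2$, and the first copy of $\Gamma_1$ if $\Gamma_1\ne1$. Up to conjugacy, these are the stabilizers of general points of the fixed spaces of codimension two. The conjugacy classes in $\mathcal S$ correspond bijectively to the nontrivial conjugacy classes of the groups $K$. Write $V=V_K\oplus V^K$, where $\dim V_K=2$.

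Let $Q_K$ be the lattice with basis the nontrivial irreducible representations of $K$, and with form
$$(\rho,\sigma)=2\delta_{\rho\sigma}-\dim\operatorname{Hom}_K(\rho,V_K\otimes\sigma).$$
Let $S_K$ be the minimal resolution of $\operatorname{Spec}\mathbb C[[V_K]]^K$. Let $Q'_K$ be the lattice with basis its exceptional curves, equipped with the negative of the intersection form. McKay's correspondence says that $Q_K$ and $Q'_K$ are root lattices of the same ADE type, and that the given bases are systems of simple roots.

Put $Q=\bigoplus_K Q_K$ and $Q'=\bigoplus_K Q'_K$. By character theory, the pairing
$$\langle c,\sigma\rangle=\tau_c(\operatorname{Ind}_K^\Gamma\sigma)=[\Gamma:K]\sum_{s\in K\setminus\{1\}}c(s)\operatorname{tr}_\sigma s$$
identifies $\mathfrak c_{\mathbb Q}$ with $\operatorname{Hom}(Q,\mathbb Q)$. So $\mathfrak c_{\mathbb R}$ has a Euclidean norm and is divided into Weyl chambers. **There are $2|W|$ chambers if $n\ge2$, and $|W|$ if $n=1$.**

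### Slices

Fix a resolution $X$. From now on we consider only $X$ and the countably many resolutions $M_c$.

A crepant resolution of a surface singularity is its unique minimal resolution. Apply this to the local rings of $Y$ in codimension two. It shows that any two resolutions agree outside a subset of $Y$ of codimension at least three. By (F3) they are then isomorphic in codimension one. We identify their prime divisors and their Picard groups.

The map $V_K/K\times V^K\to Y$ is étale at a general point $v_K\in V^K$. By the same uniqueness, a resolution pulls back near $v_K$ to the product of $V^K$ with the minimal resolution of $V_K/K$. Choose $v_K$ general for all our resolutions at once. Then $S=\bigsqcup_KS_K\times\{v_K\}$ maps compatibly to all of them. The letter $C$ will range over the exceptional curves of $S$.

By (F3), each exceptional prime divisor dominates the image of some $V^K$. So these divisors pull back to nonzero effective combinations of the curves $C$, and no two share a component. They span $\operatorname{Pic}(X)_{\mathbb Q}$, because the class group of $Y$ is finite. Hence
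$$\dim\operatorname{Pic}(X)_{\mathbb Q}\le\operatorname{rk}Q'=\dim\mathfrak c.\tag{2}$$

**Lemma 4.** *Let $\mathcal P$ be a normalized Procesi bundle on one of our resolutions. There is an isometry $\beta:Q'\xrightarrow{\sim}Q$ such that $\ell_c(\mathcal P)\cdot C=\langle c,\beta(C)\rangle$ for all $c\in\mathfrak c_{\mathbb Q}$ and all $C$.*

*Proof.* Fix $K$ and complete $Y$ at the image of $v_K$. Then $\mathbb C[V]$ becomes the product of its completions at the points of $\Gamma v_K$. Let $f$ be the idempotent of the factor at $v_K$. By flat base change,
$$R\operatorname{Hom}(f\mathcal P,f\mathcal P)=\widehat{\mathcal O}_{V,v_K}\#K .$$
Coordinates on $V^K$ centred at $v_K$ form a regular sequence cutting out $S_K$. They also form a regular sequence on this algebra. So $\mathcal E=(f\mathcal P)|_{S_K}$ satisfies
$$R\operatorname{Hom}(\mathcal E,\mathcal E)=\mathbb C[[V_K]]\#K,\qquad\mathcal P|_{S_K}=\operatorname{Ind}_K^\Gamma\mathcal E,\qquad\mathcal E^K=\mathcal O.\tag{3}$$

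Let $\mathcal K=[\mathcal E\to V_K\otimes\mathcal E\to\mathcal E]$ be the Koszul complex, in degrees $-2,-1,0$. It is exact away from the exceptional curves. Use subscripts for multiplicity spaces of irreducible $K$-modules. By (3), $R\operatorname{Hom}(\mathcal E_\sigma,\mathcal K)$ is the Koszul resolution of $\sigma$. Therefore
$$\chi(\mathcal E_\sigma^\vee\otimes\mathcal K_\rho)=\delta_{\rho\sigma}.$$

Now let $\rho,\sigma$ be nontrivial. In particular $\chi(\mathcal K_\rho)=0$, since $\mathcal E^K=\mathcal O$. Let $\Xi_\rho\in Q'_K$ be the alternating sum of the 1-cycles of the cohomology sheaves of $\mathcal K_\rho$. Riemann–Roch on the exceptional curves gives
$$\delta_{\rho\sigma}=\operatorname{rk}(\mathcal E_\sigma)\,\chi(\mathcal K_\rho)-c_1(\mathcal E_\sigma)\cdot\Xi_\rho=-c_1(\mathcal E_\sigma)\cdot\Xi_\rho .\tag{4}$$
The divisor class of $\Xi_\rho$ is $c_1(\mathcal K_\rho)=\sum_{\sigma\neq1}(\rho,\sigma)\,c_1(\mathcal E_\sigma)$. Hence $-\Xi_\rho\cdot\Xi_\sigma=(\rho,\sigma)$.

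So $\rho\mapsto-\Xi_\rho$ is an isometric embedding $Q_K\to Q'_K$. It is onto, because the two lattices have the same discriminant. By (4), its inverse is
$$\beta(C)=\sum_{\sigma\ne1}\big(c_1(\mathcal E_\sigma)\cdot C\big)\,\sigma .$$
Finally, (3) gives $\ell_c(\mathcal P)|_{S_K}=\sum_{\sigma\ne1}\langle c,\sigma\rangle\, c_1(\mathcal E_\sigma)$, which proves the formula. $\square$

The roots of an ADE lattice are its vectors of square $2$, so $\beta$ sends the curves $C$ to a system of simple roots. Hence
$$\operatorname{Ch}(\mathcal P)=\{c\in\mathfrak c_{\mathbb R}:\ \ell_c(\mathcal P)\cdot C>0\text{ for all }C\}$$
is a Weyl chamber. By ampleness, $c\in\operatorname{Ch}(\mathcal P^c)$.

## 6. The classification

Let $\mathcal P$ be a normalized Procesi bundle. Its generic fibre is a module over
$$A\otimes_Z\mathbb C(Y)=\operatorname{End}_{\mathbb C(Y)}\mathbb C(V)$$
with one-dimensional invariants. So it is isomorphic to $\mathbb C(V)$. Sending the generator of $\mathcal P^\Gamma$ to $1$ embeds $\mathcal P$ in the constant sheaf $\mathbb C(V)$, compatibly with $A$ and $\mathbb C^\times$.

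Two normalized Procesi bundles on $X$ are equivalent exactly when these subsheaves coincide. Since they are locally free, it suffices to compare their stalks $\mathcal P_D\subset\mathbb C(V)$ at the generic points of the prime divisors $D$.

**Lemma 5.** *Let $\mathcal P$ be a normalized Procesi bundle on one of our resolutions, and let $c\in\operatorname{Ch}(\mathcal P)$ be rational and generic. Then $\mathcal P_D=\mathcal P^c_D$ for every prime divisor $D$.*

*Proof.* Let $\mathcal O$ be the local ring at $D$, with uniformizer $\varpi$. Put $P=\mathcal P_D$ and $P'=\mathcal P^c_D$. If $D$ is not exceptional, then $A\otimes_Z\mathcal O$ is a matrix algebra, and both lattices are generated over it by $1$. So they are equal.

In general, let $[P_\rho:P'_\rho]\in\mathbb Z$ be the relative index of the two lattices. It is the length of $P_\rho/P'_\rho$ when $P'_\rho\subset P_\rho$. Then $\ell_c(\mathcal P)-\ell_c(\mathcal P^c)$ is the class of the exceptional $\mathbb Q$-divisor
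$$\Delta=\sum_Dm_DD,\qquad m_D=\sum_\rho\tau_c(\rho)\,[P_\rho:P'_\rho].$$

*We claim that $m_D\ge0$, with equality only if $P=P'$.* Since $\tau_c(R)=0$, multiplying $P$ by a power of $\varpi$ does not change $m_D$. Choose the multiple $\tilde P$ with $P'\subset\tilde P$ and $\varpi^{-1}P'\not\subset\tilde P$. The module $\tilde P/P'$ has a finite filtration with quotients
$$F_k=(\tilde P\cap\varpi^{-k}P')/(\tilde P\cap\varpi^{1-k}P'),\qquad k\ge1 .$$
Multiplication by $\varpi^k$ identifies these with a decreasing chain of proper submodules of $P'/\varpi P'$.

The module $P'/\varpi P'$ is stable over the field $\mathbb C(D)$. Indeed, a submodule specializes to a submodule of the same $\Gamma$-type in the fibre of $\mathcal P^c$ at a general point of $D$. So
$$m_D=\sum_k\tau_c(F_k)\ge0,$$
with equality only if $\tilde P=P'$. In that case $P=P'$, since $P^\Gamma=P'^\Gamma=\mathcal O$. This proves the claim.

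Let $l,l'\in Q'_{\mathbb Q}$ be the cycles having the same intersection numbers with all $C$ as $\ell_c(\mathcal P)$ and $\ell_c(\mathcal P^c)$, respectively. By Lemma 4, $l\cdot l=l'\cdot l'=-|c|^2$. Also $l-l'=\Delta|_S$. Hence
$$0=(l+l')\cdot(l-l')=(l+l')\cdot\Delta|_S .$$
Both $l$ and $l'$ are positive on every $C$, and $\Delta$ is effective and exceptional. So $\Delta=0$, and the claim gives the lemma. $\square$

**Proof of Theorem A.** We show that $\mathcal P\mapsto\operatorname{Ch}(\mathcal P)$ is a bijection from equivalence classes of normalized Procesi bundles on $X$ to Weyl chambers.

*Injectivity.* If two bundles have the same chamber, pick a rational generic $c$ in it and apply Lemma 5 to both.

*Surjectivity.* Given a chamber, pick a rational generic point $b$ in it. The chamber is then $\operatorname{Ch}(\mathcal P^{b})$. The linear map
$$\mathfrak c_{\mathbb Q}\to\operatorname{Pic}(M_b)_{\mathbb Q}=\operatorname{Pic}(X)_{\mathbb Q},\qquad c\mapsto\ell_c(\mathcal P^{b})$$
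is injective by Lemma 4, hence bijective by (2). The ample cone of $X$ is open and nonempty. So we can choose a rational generic $c$ such that $\ell_c(\mathcal P^b)$ is ample on $X$.

This class is positive on every $C$, so $c\in\operatorname{Ch}(\mathcal P^b)$. By Lemma 5, $\ell_c(\mathcal P^b)=\ell_c(\mathcal P^c)$. Thus one divisor class is ample on both $X$ and $M_c$. These varieties are isomorphic in codimension one, so they are $\operatorname{Proj}$ of the same section ring. The resulting isomorphism $X\cong M_c$ is over $Y$, and hence equivariant.

So $\mathcal P^c$ is a normalized Procesi bundle on $X$. Its chamber contains $c$ and is therefore the given one. Together with injectivity, this also shows that every normalized Procesi bundle on $X$ is some $\mathcal P^c$. $\square$

## 7. The tautological bundle

As in [EG, §11] and [L1], we take invariants under $\Gamma_{n-1}$, acting on the last $n-1$ summands of $V$. As a $\Gamma_1$-module, $E=R^{\Gamma_{n-1}}$ is a sum of $n$ regular representations.

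In McKay's dictionary, $X^\theta$ is the quotient by $\operatorname{Aut}_{\Gamma_1}E$ of the set of $\theta$-semistable $\Gamma_1$-equivariant data
$$B=(B_1,B_2):\mathbb C^2\to\operatorname{End}E,\quad I:\mathbb C\to E,\quad J:E\to\mathbb C,\qquad[B_1,B_2]+IJ=0 .$$
The tautological bundle has fibre $E$. Real stability parameters correspond to Hermitian central elements $\zeta\in\mathbb C\Gamma_1$. By [Ki], the data are $\theta$-semistable if
$$[B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J=\zeta\tag{5}$$
for some $\zeta$ in the GIT chamber of $\theta$.

**Proof of Theorem B.** Put $k=c((12))$. If $n=1$, let $k$ be a free real parameter. For $x\in N$, put $B_1=x(p_1)|_E$ and $B_2=x(q_1)|_E$. If $x\in L(0,1)$, then $m(x)=\kappa$ by Proposition 2. Evaluating at $(p_1,q_1)$ gives
$$[B_1,B_1^*]+[B_2,B_2^*]=2\sum_{\gamma\in\Gamma_1\setminus\{1\}}c(\gamma)\gamma+k\sum_ss,$$
where $s$ runs over the conjugates of $(12)$ that move the first summand.

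These $s$, together with the elements of $\Gamma_1$, represent the cosets $\Gamma/\Gamma_{n-1}$. So $\sum_ss=n|\Gamma_1|e-\sum_{\gamma\in\Gamma_1}\gamma$ on $E$.

Take one of $I,J$ to be zero. Take the other to be a multiple of the inclusion of $R^\Gamma$, or of the projection onto it, so that $II^*-J^*J=-kn|\Gamma_1|e$. Then (5) holds with
$$\zeta=2\sum_{\gamma\neq1}c(\gamma)\gamma-k\sum_{\gamma\in\Gamma_1}\gamma .$$
As the real parameters vary, this expression runs over all Hermitian central elements. So we can choose $c$ rational and generic with $\zeta$ in the chamber of $\theta$.

The map $x\mapsto(B,I,J)$ is algebraic and $G$-equivariant, and $N=G\cdot L(0,1)$. So it induces a morphism $M_c\to X^\theta$, under which the tautological bundle pulls back to $(\mathcal P^c)^{\Gamma_{n-1}}$. This is a morphism over $Y$, since over the free locus both maps to $Y$ record the joint spectrum of $B$. A morphism between crepant resolutions is étale, proper and birational, hence an isomorphism. $\square$

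## Appendix. Proofs of (F1) and (F4)

### Proof of (F1)

We use the following general properties of $\mathsf H$, valid for every $c$ [EG, Thms. 1.3, 1.5, 1.6, Prop. 3.8]:

- $\operatorname{gr}\mathsf H=A$, so $\mathsf H$ has finite global dimension;
- $e\mathsf He$ is a finitely generated commutative domain, and $\mathsf He$ is finite over it;
- simple $\mathsf H$-modules have dimension at most $|\Gamma|$.

Let $\chi$ be the $\Gamma$-character of a simple module. If $u\in V^g$, then $u$ commutes with $g$, so
$$0=\operatorname{tr}([ju,u]g)=\sum_sc(s)\|\mathrm{pr}_su\|^2\chi(sg).$$
For fixed $\chi$ these are linear conditions on $c$, and there are finitely many possible $\chi$. So, for $c$ outside finitely many proper subspaces, they must hold identically in $c$. That is, for each conjugacy class $\mathcal S'\subset\mathcal S$,
$$\sum_{s\in\mathcal S'}\|\mathrm{pr}_su\|^2\chi(sg)=0\qquad(g\in\Gamma,\ u\in V^g).\tag{6}$$

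A conjugacy class in $\Gamma$ is determined by its cycle lengths together with the $\Gamma_1$-classes of the cycle products. We apply (6) when $g$ permutes a set $O$ of summands cyclically, without twisting, and $u=\sum_{a\in O}p_a$.

Suppose first that $h$ has a cycle $O$ with product $\gamma\neq1$. After conjugation, $h=\gamma_{(a)}g$ with $g$ as above, where $\gamma_{(a)}$ is $\gamma$ acting on a summand $a\in O$. Let $\mathcal S'$ be the class of $\gamma_{(a)}$. Whenever $s\in\mathcal S'$ moves $u$, the element $sg$ is conjugate to $h$. So $\chi(h)=0$.

Suppose now that $\chi(h)\ne0$ for some $h\ne1$. By the previous paragraph we may take $h\in\mathfrak S_n$. Choose it with a cycle of the greatest possible length $d\ge2$. Form $g$ by splitting this cycle into a fixed point and a cycle $O$ of length $d-1$. Let $s$ be a conjugate of $(12)$ that moves $u$. There are three cases.

- If $s$ splits $O$, then $sg$ has a nontrivial cycle product, so $\chi(sg)=0$.
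- If $s$ merges $O$ with a cycle of length at least $2$, then $\chi(sg)=0$ by maximality of $d$.
- If $s$ merges $O$ with a fixed point, then $sg$ is conjugate to $h$.

The last case occurs, so (6) gives $\chi(h)=0$, a contradiction.

Hence every simple $\mathsf H$-module is isomorphic to $R$ over $\Gamma$, and all points of $N_1$ are simple. No simple module is killed by $e$, so $\mathsf He\mathsf H=\mathsf H$ and $\mathsf H$ is Morita equivalent to $e\mathsf He$. Thus $\operatorname{Spec}e\mathsf He$ is smooth and irreducible, and $\mathsf He$ is a vector bundle on it whose fibres are the simple modules.

For $x\in N_1$, the algebra $e\mathsf He$ acts on the line $R^\Gamma$, and multiplication is an isomorphism $\mathsf He\otimes_{e\mathsf He}R^\Gamma\to R$. This identifies $N_1$ with the principal $G$-bundle of $\Gamma$-equivariant frames of $\mathsf He$ modulo scalars. So $N_1$ is nonempty, smooth and connected. $\square$

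### Proof of (F4)

This is the argument of [BKR], shortened because the moduli space $M=N/G$ is already known to be smooth. The functor $\Phi=R\Gamma(\mathcal P\otimes-):D^b(M)\to D^b(A)$ has left adjoint $\Psi=\mathcal P^\vee\otimes^L_A-$. The composite $\Psi\Phi$ has kernel $\mathcal P^\vee\boxtimes^L_A\mathcal P$ on $M\times M$.

The Koszul resolution of $A$ represents this kernel by a complex of vector bundles of length $2n$. The complex is exact off $M\times_YM$, which has codimension $2n$ by (F3). By the acyclicity lemma, it resolves the sheaf $\mathcal F=\mathcal P^\vee\boxtimes_A\mathcal P$.

The fibre of $\mathcal F$ at $(x,y)$ is dual to $\operatorname{Hom}_A(\mathcal P|_y,\mathcal P|_x)$. By stability this space has dimension at most one. So locally $\mathcal F\cong\mathcal O_\Sigma$ for a closed subscheme $\Sigma$.

On $\Sigma$, such an identification gives an $A$-linear map between the two pullbacks of $\mathcal P$. It is nonzero on every fibre, hence an isomorphism. So local lifts to $N$ of the two projections $\Sigma\to M$ differ by an element of $G(\Sigma)$, and the two projections coincide. Therefore the surjective evaluation map $\mathcal F\to\mathcal O_{\mathrm{diag}}$ is an isomorphism. In other words, the counit $\Psi\Phi\to\mathrm{id}$ is an isomorphism.

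It remains to show that the unit $\eta:A\to\Phi\Psi A=R\Gamma(\mathcal End\,\mathcal P)$ is an isomorphism. The ring $Z$ is Gorenstein with rational singularities, and $A$ is maximal Cohen–Macaulay over it. So the trace $\Phi\Psi A\to R\Gamma(\mathcal O_M)=Z$ gives, by adjunction, a morphism in $D^b(A)$
$$\Phi\Psi A\to R\operatorname{Hom}_Z(A,Z)=\operatorname{Hom}_Z(A,Z).$$
Its composite with $\eta$ is the trace form. This is an isomorphism over the free locus, hence everywhere by reflexivity.

So $\eta$ splits, say $\Phi\Psi A=A\oplus A'$. Since the counit is an isomorphism, so is $\Psi\eta$, and thus $\Psi A'=0$. Then $\operatorname{Hom}(A',\Phi\Psi A)=\operatorname{Hom}(\Psi A',\Psi A)=0$, which forces $A'=0$. $\square$
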